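\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,square]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem{inftheorem}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\SW}{\mathrm{SW}}
\newcommand{\LSW}{\underline{\mathrm{SW}}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Qsep}{Q_{\mathrm{sep}}}
\newcommand{\Ball}{\mathcal{B}}

\title{The Distortion of Stable Matching\\ with a Constant Number of Queries on Average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many value queries are needed to find a stable matching whose social welfare is within a factor $1+\eps$ of the best stable matching, when the rankings of the $n$ men and $n$ women are known. Filos-Ratsikas and Kalantzis (2026) proved a tight bound of $\Theta(\log(1+n\eps)/\eps)$ queries per agent.

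We show that only a few agents need to pay for the logarithm. We give a deterministic polynomial-time algorithm that keeps their per-agent guarantee and asks $O(n/\eps)$ queries in total, so the average number of queries per agent does not grow with $n$. More precisely, for all $k\le n$ simultaneously, the $k$-th most queried agent answers
\[
O\left(\frac1\eps\log\left(1+\frac{n}{k+1/\eps}\right)\right)
\]
queries. We prove a matching lower bound for deterministic algorithms, for every $k\le n$ and every $\eps\le 1/2$. The earlier asymptotic bound is the case $k=1$.
\end{abstract}

\section{Introduction}

Agents usually find it easier to rank their options than to assign numbers to them. The \emph{distortion} of an algorithm \citep{PR06} is the worst-case factor by which the social welfare suffers when those numbers are not fully available. In the model of \citet{ABFV21}, the algorithm sees all the rankings and may buy individual numbers through \emph{value queries}. The aim is to get low distortion from few queries.

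\citet{FK26} brought this model to the stable matching problem of \citet{GS62}, with the best stable matching as the benchmark. Their main theorem says that distortion $1+\eps$ is achievable in polynomial time with $\min\{n,\frac4\eps\log_2(1+n\eps)\}$ queries per agent, and that no deterministic algorithm improves on this by more than a constant factor.

That theorem describes the most heavily queried agent. Its two halves are far apart for everybody else. In the lower bound, only two agents have non-zero values. The algorithm searches every preference list separately, and can spend its full budget on all $2n$ agents at once. If a query stands for an interview, it matters a great deal whether two participants or all of them go through a long series of interviews.

\begin{question}\label{q:main}
To achieve distortion $1+\eps$, how many agents must answer many queries, and how many queries are needed in total?
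\end{question}

\subsection{Our Contributions}

We answer Question~\ref{q:main} for deterministic algorithms, up to constant factors.

\paragraph{Removing the logarithm on average.} Suppose that every agent could have its favorite stable partner, and let $\theta_a$ be the share of agent $a$ in the resulting welfare. The shares sum to $1$. We show that the number of queries to $a$ need only depend on $n\theta_a$, rather than on $n$.

\begin{inftheorem}[Theorem~\ref{thm:upper}]
There is a deterministic polynomial-time algorithm with distortion $1+\eps$ that asks each agent $a$ at most
\[
\min\left\{n,\ \frac4\eps\log_2(1+n\eps),\ O\left(\frac{\log(2+n\theta_a)}{\eps}\right)\right\}
\]
queries. In particular, it asks $O(n/\eps)$ queries in total.
\end{inftheorem}

\noindent The first two terms are the guarantee of \citet{FK26}, with the same constant, and the third is new. If all the shares are $O(1/n)$, then \emph{every} agent answers $O(1/\eps)$ queries.

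\paragraph{Optimality for the $k$-th most queried agent.} Let $q_{(k)}$ be the number of queries answered by the $k$-th most queried agent, and define
\[
Q(n,k,\eps)=\frac1\eps\log_2\left(1+\frac{n}{k+1/\eps}\right).
\]

\begin{inftheorem}[Theorems~\ref{thm:lower} and~\ref{thm:upper}]
The same algorithm has $q_{(k)}=O(Q(n,k,\eps))$ for all $k\le n$. For each $k\le n$ and $\eps\le1/2$, every deterministic algorithm with distortion $1+\eps$ has $q_{(k)}=\Omega(Q(n,k,\eps))$ on some instance.
\end{inftheorem}

\begin{center}
\begin{tabular}{lcc}
\toprule
Queries & \citet{FK26} & This paper\\
\midrule
most queried agent & $\Theta(\log(1+n\eps)/\eps)$ & $\Theta(\log(1+n\eps)/\eps)$\\
$k$-th most queried agent & $O(\log(1+n\eps)/\eps)$ & $\Theta(Q(n,k,\eps))$\\
total & $O(n\log(1+n\eps)/\eps)$ & $\Theta(n\min\{n,1/\eps\})$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Our Techniques}

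\paragraph{The lower bound.} \citet{FK26} hide a small gain in welfare behind a binary search that one man and one woman must carry out. We run many such searches side by side, and stack many layers of them, using a product of two cyclic profiles. An agent meets new partners in every layer, so the searches remain long even when many agents are involved.

\paragraph{The upper bound.} We do not try to locate every drop in an agent's values. It is enough that no single stable matching passes through many large unlocated drops. There are only $2^{O(n)}$ stable matchings \citep{KGW18}, which suggests that a halving strategy should need a constant number of queries per drop on average. However, counting stable matchings is \#P-complete \citep{IL86}. We therefore measure the remaining uncertainty by a concave program over the stable matching polytope, and ask a query whenever every possible answer lowers its value substantially.

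The main work is to show that such a query exists while the uncertainty is large. A query is poor when the optimizer of the program can cheaply move away from the affected part of a list. We collect one such cheap move for each poor query, and use the moves as the coordinates of a Euclidean embedding. A long stretch of one agent's list involves many different partners, and this forces the relevant points of the embedding into few clusters. A rank argument then shows that there are few poor queries.

\subsection{Further Related Work and Discussion}

The closest result is that of \citet{FK26}, which builds on the threshold searches of \citet{ABFV21,ABFV22}. Section~\ref{sec:warmup} is a reformulation of their algorithm. We know of no earlier bound on the total number of queries better than the one implied by their theorem.

Very recently, \citet{AFV26} settled the number of queries per agent needed for constant distortion in one-sided matching and in voting. Their voting mechanism also leaves thresholds partly unlocated, and guides its searches by weights on the alternatives and a potential function. For fixed $\eps$, its number of queries per agent is logarithmic in the number of alternatives, so treating stable matchings as alternatives does not give our bounds.

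The bound of \citet{KGW18} on the number of stable matchings has been sharpened by \citet{PP21}, \citet{KWY26} and \citet{Xu26}. These results motivate our approach but are not used in the proofs. Our Lemma~\ref{lem:ball} exploits the same feature of stable matchings as the mixing property of \citet{KGW18}.

Several of our tools are borrowed. Potential-guided halving comes from \citet{LW94}, and power-type regularizers are common in online learning \citep{AB09}. The proof of Lemma~\ref{lem:ball} is an iteration in the style of \citet{DG57}. The use of trace against rank is standard, see \citet{Alon09}. Products of Latin-square profiles appear in \citet{IL86} and \citet{Thurber02}.

\section{Preliminaries}

There is a set $M$ of $n$ men and a set $W$ of $n$ women. Each agent $a$ has a strict ranking of the other side, and non-negative values $v_a$ that weakly decrease along this ranking. A perfect matching is \emph{stable} if no man and woman both prefer each other to their partners. We view a matching $\mu$ as a set of pairs, and write $\mu(a)$ for the pair that contains $a$. For a pair $e$ containing $a$, we write $v_a(e)$ for the value of $a$ for the other member of $e$. The social welfare is $\SW(\mu)=\sum_a v_a(\mu(a))$. All logarithms are in base $2$.

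\subsection{Stable Matching Algorithms and Distortion}

An algorithm receives the rankings, adaptively queries values $v_a(e)$, and outputs a stable matching $\hat\mu$. It has distortion at most $1+\eps$ if, on every instance, $\SW(\mu)\le(1+\eps)\SW(\hat\mu)$ for all stable $\mu$. In statements about running time, $\eps$ and the answers are rational numbers. All constants hidden by $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

A pair is \emph{stable} if it belongs to some stable matching. Let $E$ be the set of stable pairs, and $E(a)$ the set of those containing $a$. Let $c_a=\max_{e\in E(a)}v_a(e)$ be the value of $a$ for its favorite stable partner. Put $C=\sum_a c_a$ and $\theta_a=c_a/C$. If $C=0$, every stable matching is optimal and one query per agent reveals this, so our upper bounds assume $C>0$.

\subsection{The Structure of Stable Matchings}\label{sec:structure}

Let $P\subseteq\mathbb R^E$ be the convex hull of the incidence vectors of the stable matchings. We use the following known facts.

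\begin{itemize}
\item[(F1)] Some stable matching $\mu_M$ gives every man his favorite stable partner, and some stable matching $\mu_W$ does so for every woman \citep{GS62}.
\item[(F2)] The set $E$ can be computed in polynomial time \citep{Gus87}, and so can a stable matching of maximum weight for given weights on pairs \citep{ILG87}. The polytope $P$ has an explicit linear description of polynomial size \citep{VV89,Roth92}.
\item[(F3)] If $(m,w)$ is a stable pair and $\mu$ is a stable matching that does not contain it, then exactly one of $m,w$ prefers its partner in $\mu$ to the other \citep[Theorem~1.3.1]{GI89}.
\end{itemize}

Order $E(a)$ from best to worst if $a$ is a man, and from worst to best if $a$ is a woman. We turn the stable pairs into the edges of a graph, which is essentially the rotation digraph of \citet{IL86}.

\begin{definition}[The pair graph]
Start with a separate directed edge for each $e\in E$. Identify the head of $e$ with the tail of $e'$ whenever $e'$ immediately follows $e$ in some list $E(a)$. Each list $E(a)$ is then a walk, called the \emph{walk of $a$}. Every edge lies on the walks of exactly two agents.
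\end{definition}

For a vector $X\in\mathbb R^E$ and $S\subseteq E$, write $X(S)=\sum_{e\in S}X_e$. The next lemma is a standard consequence of (F3); compare \citet{TS98}.

\begin{lemma}\label{lem:height}
For every $r>0$ and $X\in rP$ there is a function $\widehat X$ on the nodes of the pair graph that increases by exactly $X_e$ along each edge $e$.
\end{lemma}

\begin{proof}
Let $e=(m,w)\in E$. The pairs before $e$ in $E(m)$ and the pairs before $e$ in $E(w)$ have the same total $X$-mass. Indeed, for the incidence vector of a stable matching $\mu$, the first total indicates that $m$ prefers his partner in $\mu$ to $w$. The second indicates that $w$ prefers $m$ to her partner in $\mu$. These agree by (F3), and the general case follows by linearity. Assign this common total to the tail of $e$, and the total plus $X_e$ to its head. This respects every identification.
\end{proof}

\section{Warm-up: Searching Each List Separately}\label{sec:warmup}

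Our algorithms first ask every agent about its favorite stable partner. The following notions describe what remains unknown at any later time.

\begin{definition}[Cells and gaps]
A \emph{cell} of agent $a$ is a maximal run $I$ of consecutive pairs in $E(a)$ about which $a$ has not been queried. Its \emph{upper value} is the answer for the adjacent better pair. Its \emph{lower value} is the answer for the adjacent worse pair, or $0$ if there is none. Their difference is the \emph{gap} $g_I$.

For $e\in I$, let $\underline v_a(e)$ be the lower value of $I$ and let $g_a(e)=g_I$. If $a$ has been queried about $e$, let $\underline v_a(e)=v_a(e)$ and $g_a(e)=0$. For a set $B$ of agents, define
\[
G(B)=\max_{\mu\text{ stable}}\ \sum_{a\in B}g_a(\mu(a)).
\]
\end{definition}

We have $\underline v_a\le v_a\le\underline v_a+g_a$ on $E(a)$. The gaps of the cells of $a$ sum to at most $c_a$, and queries never increase $g_a$. Also, $G(B\cup B')\le G(B)+G(B')$. Let $\LSW$ be the welfare computed with the values $\underline v_a$.

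\begin{lemma}\label{lem:gap}
If $G(M\cup W)\le\eps C/2$ and $\hat\mu$ maximizes $\LSW$ among stable matchings, then $\SW(\mu)\le(1+\eps)\SW(\hat\mu)$ for all stable $\mu$.
\end{lemma}

\begin{proof}
By (F1), $C\le\LSW(\mu_M)+\LSW(\mu_W)\le2\LSW(\hat\mu)$. Hence
\[
\SW(\mu)\le\LSW(\mu)+\eps C/2\le(1+\eps)\LSW(\hat\mu)\le(1+\eps)\SW(\hat\mu).\qedhere
\]
\end{proof}

Let $\eps\in(0,1]$ and $b=\lceil3/\eps\rceil\le4/\eps$. To \emph{bisect} agent $a$, query a middle pair of a cell of $a$ with gap larger than $c_a/b$, and repeat until there is no such cell. The following count is that of \citet{FK26}. We repeat it because we need slightly smaller gaps.

\begin{lemma}\label{lem:bisect}
Bisection leaves $g_a\le\eps c_a/3$. Including the first query, it uses at most $\Qsep:=\min\{n,\frac4\eps\log(1+n\eps)\}$ queries.
\end{lemma}

\begin{proof}
The first claim is immediate. No query is repeated, so there are at most $n$. If $n\le b$, then $n\eps\le4$, and we are done because $\log(1+x)\ge x/4$ on $[0,4]$.

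Let $n>b$. The cells that arise form a binary tree. A cell at depth $d$ has at most $(n-1)/2^d$ pairs, so $d<\lceil\log n\rceil$. The gaps at one depth sum to at most $c_a$, so at most $\min\{2^d,b\}$ cells are split at depth $d$. With $D=\lceil\log b\rceil$, the number of queries is at most
\[
2^D+b(\lceil\log n\rceil-D)\le b(1+\lceil\log n\rceil-\log b)\le b\log(4n/b).
\]
Here we used $2^x\le1+x$ for $x=D-\log b\in[0,1]$. For $y=\eps b/4\le1$, concavity gives $b\log(4n/b)=\frac4\eps\,y\log(n\eps/y)\le\frac4\eps\log(n\eps+1-y)$.
\end{proof}

Bisection makes every gap small. Lemma~\ref{lem:gap} asks for much less, and our savings come from this difference.

\section{Tradeoffs Between the Distortion and the Distribution of Queries}

\subsection{Impossibility Results}

\paragraph{The layered profile.} Let $KL\le n$. Index $KL$ men and $KL$ women by $\mathbb Z_K\times\mathbb Z_L$. The \emph{position} of the pair formed by man $(i,s)$ and woman $(j,t)$ is
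\[
L\cdot\big((j-i)\bmod K\big)+\big((t-s)\bmod L\big).
\]
Each of these agents has one partner at each position $0,\dots,KL-1$. Men prefer smaller positions and women prefer larger ones. The other agents form couples who rank each other first, and the indexed agents rank them last. These couples belong to every stable matching. All values involving them are $0$, and we ignore them. For $K=1$ this is the cyclic shift profile used by \citet{FK26}.

For $0\le\ell<K$, \emph{layer} $\ell$ consists of the positions $\ell L,\dots,\ell L+L-1$. \emph{Block} $(\ell,i)$ consists of the men $(i,\cdot)$ and the women $(i+\ell,\cdot)$. For each $\ell$, these $K$ blocks partition the agents. Let $\pos_\mu(a)$ be the position of $\mu(a)$.

\begin{lemma}\label{lem:layered}
\begin{itemize}
\item[(i)] For any layer $\ell$ and shifts $t_i\in\mathbb Z_L$, matching each man $(i,s)$ to the woman $(i+\ell,s+t_i)$ gives a stable matching.
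\item[(ii)] Let $\mu$ be stable and $\ell L<\tau<(\ell+1)L$ an integer. In each block $(\ell,i)$, either all agents or none satisfy $\pos_\mu(a)<\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A blocking pair $(m,w)$ at position $p$ would satisfy $\pos_\mu(w)<p<\pos_\mu(m)$. Then $p$ is in layer $\ell$, so $m$ and $w$ share a block of that layer. This gives $\pos_\mu(w)=\pos_\mu(m)$, a contradiction.

(ii) By (i), all pairs of indexed agents are stable. By (F3), for a pair $(m,w)$ at position $p$, the numbers $\pos_\mu(m)$ and $\pos_\mu(w)$ are both smaller than $p$, both equal to $p$, or both larger than $p$. So the members of a pair at position $\tau-1$ or $\tau$ agree on whether $\pos_\mu<\tau$. The pairs at these two positions form a cycle through the whole block.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $n\ge2$, $1\le k\le n$ and $0<\eps\le1/2$. Every deterministic algorithm with distortion at most $1+\eps$ has $q_{(k)}=\Omega(Q(n,k,\eps))$ on some instance. In particular, it asks $\Omega(n\min\{n,1/\eps\})$ queries in total on some instance.
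\end{theorem}

\begin{proof}
The last sentence follows from the case $k=n$. Note that $Q(n,k,\eps)=O(n)$ always.

\medskip\noindent\emph{Case 1: $k\le n/32$.} Use the layered profile with
\[
r=\min\{\lfloor1/(2\eps)\rfloor,\lfloor n/4\rfloor\}\ge1,\qquad K=\max\{8k,r\},\qquad L=\lfloor n/K\rfloor\ge4.
\]
Only the \emph{active} agents $(i,0)$, on both sides, have non-zero values. Each block contains one active man and one active woman. For each $\ell<r$, an active agent $a$ has an integer threshold $\tau_{a,\ell}$ with $\ell L<\tau_{a,\ell}<(\ell+1)L$. The values for position $p$ are
\[
v_m(p)=|\{\ell<r:p<\tau_{m,\ell}\}|,\qquad v_w(p)=|\{\ell<r:p\ge\tau_{w,\ell}\}|.
\]
They are consistent with the rankings. The answer for a position $p$ in layer $\ell<r$ depends only on whether $p<\tau_{a,\ell}$. We charge such a query to the block of $a$ in layer $\ell$. All other answers are fixed in advance.

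For each block in the first $r$ layers, the adversary keeps an interval $S$ of candidate thresholds, shared by its two active agents. Initially $|S|=L-1$. A query at $p$ divides $S$ into the candidates above $p$ and the rest. The adversary keeps the larger part and answers accordingly. At the end, any choice of the two thresholds from $S$ agrees with all the answers.

Put $t=\frac14\log L$ and $q=rt/16$, and suppose that fewer than $k$ agents answer at least $q$ queries. At most $kr\le Kr/8$ of the $Kr$ blocks contain such an agent. Among the other blocks, at most $2Kq/t=Kr/8$ are charged at least $t$ queries. So some layer $\ell<r$ has at least $3K/4$ blocks that are charged fewer than $t$ queries. Call these blocks \emph{open}. An open block has $|S|>(L-1)L^{-1/4}>2$.

Let $\hat\mu$ be the output. In an open block with active agents $m,w$, choose $\sigma$ with $\sigma,\sigma+1\in S$ and $\sigma\ne\pos_{\hat\mu}(m)$, and set $\tau_{w,\ell}=\sigma$ and $\tau_{m,\ell}=\sigma+1$. In every other block, give the two active agents the same threshold from $S$.

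The welfare of a stable matching $\mu$ is a sum over the $Kr$ blocks of two indicators, one for each threshold. By Lemma~\ref{lem:layered}(ii), a block contributes $2$ if it is open and $\pos_\mu(m)=\sigma$, and contributes $1$ otherwise. Thus $\SW(\hat\mu)=Kr$. By Lemma~\ref{lem:layered}(i), some stable matching has welfare at least $Kr+3K/4$. The ratio is at least $1+3/(4r)>1+\eps$, a contradiction. Hence $q_{(k)}\ge q=\frac{r}{64}\log L$.

If $r=\lfloor n/4\rfloor$, then $q=\Omega(n)$. Otherwise $r\ge1/(4\eps)$ and $K\le8(k+1/\eps)$, so $1+n/(k+1/\eps)\le1+8(L+1)\le L^3$. In both cases $q=\Omega(Q(n,k,\eps))$.

\medskip\noindent\emph{Case 2: $k>n/32$.} Now $Q(n,k,\eps)=O(\min\{n,1/\eps\})$. Use $K=1$ and $L=n$. By Lemma~\ref{lem:layered}, the stable matchings are exactly the $n$ matchings in which all agents have the same position.

If $\min\{n,1/\eps\}<16$, it suffices to show that $q_{(n)}\ge1$. Answer $0$ to every query. If some man and some woman are never queried, one of them does not get its first choice in the output. Giving that agent value $1$ for its first choice, with all other values $0$, makes the distortion infinite. So at least $n$ agents are queried.

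Otherwise let $r=\lfloor\min\{n,1/\eps\}/4\rfloor\ge4$. Give every man the values $\max\{r-p,0\}$ and every woman the values $\min\{p,r\}$. Every stable matching has welfare $nr$. Suppose that $q_{(k)}<r/4$, and pick $n$ agents who each answer fewer than $r/4$ queries. At least $r-1$ positions $p<r$ differ from that of the output. One of them was queried for at most $nr/(4(r-1))\le n/3$ of the picked agents. Raise the value for this position by $1$ for all the other picked agents. This respects the rankings and the answers, and gives a ratio of at least $1+2/(3r)>1+\eps$. Hence $q_{(k)}\ge r/4$.
\end{proof}

\subsection{An Optimal Algorithm}

We now search many lists jointly. Fix a set $B$ of agents and numbers $K,\beta>0$ such that $|B|\le K$, $1\le K\le2n$, and $c_a\le\beta$ for all $a\in B$. From now on, ``cell'' means a cell of an agent in $B$. Cells of different agents count as different, even if they consist of the same pairs.

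\paragraph{The potential.} Define
\[
\Lambda=\frac{2n}K,\qquad j_0=20+\lceil2\log\Lambda\rceil,\qquad\alpha=\frac1{j_0},\qquad\phi(x)=\int_0^x\big(2-\min\{t,1\}^\alpha\big)\,dt .
\]
The function $\phi$ is concave and continuously differentiable on $[0,\infty)$. It satisfies $x\le\phi(x)\le2x$, and $-\phi''(t)=\alpha t^{\alpha-1}$ for $0<t<1$.

For an integer $r\ge1$, give each cell the coefficient $u_I=rg_I/\beta$, so that $\sum_Iu_I\le Kr$. Let
\[
\kappa_e=\frac1\Lambda+\sum_{I\ni e}u_I,\qquad F(X)=\sum_{e\in E}\kappa_e\phi(X_e),\qquad\Phi=\max_{X\in rP}F(X).
\]
Every $X\in rP$ has $X(E)=nr$ and $X(E(a))=r$. Therefore
\begin{equation}\label{eq:F}
\sum_Iu_IX(I)\le F(X)\le Kr+2\sum_Iu_IX(I).
\end{equation}
The maximum of $\sum_Iu_IX(I)$ over $rP$ is $r^2G(B)/\beta$, so
\begin{equation}\label{eq:Phi}
r^2G(B)/\beta\le\Phi\le Kr+2r^2G(B)/\beta .
\end{equation}

\begin{definition}[Score]
For a subset $J$ of a cell $I$, let
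\[
\Phi_{I,J}=\max_{Y\in rP}\Big(F(Y)-\frac{u_I}2\sum_{e\in J}\phi(Y_e)\Big).
\]
For $p\in I$, let $J^-$ and $J^+$ be the parts of $I$ up to $p$ and from $p$ on, both including $p$. The \emph{score} of $(I,p)$ is $\Phi-\max\{\Phi_{I,J^-},\Phi_{I,J^+}\}$.
\end{definition}

Querying the owner of $I$ about $p$ lowers $\Phi$ by at least the score, whatever the answer. Indeed, $p$ gets gap $0$, and the at most two new cells have gaps summing to at most $g_I$. So the gap is at least halved throughout $J^-$ or throughout $J^+$, and no gap increases.

The next lemma is the core of the paper. We prove it in Section~\ref{sec:key}.

\begin{lemma}[Progress]\label{lem:key}
There is an absolute integer constant $A_0\ge1$ such that, if all scores are smaller than $\alpha/128$, then $\Phi\le A_0Kr$.
\end{lemma}

\begin{algo}[\textsc{Joint-Search}]\label{alg:joint}
The input is $B,K,\beta$ and a power of two $r^*$. For $r=1,2,4,\dots,r^*$, run the following \emph{phase}.
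\begin{enumerate}
\item Estimate every score to within $\pm\alpha/512$.
\item If some estimate is at least $\alpha/256$, ask the corresponding query and return to step~1. Otherwise end the phase.
\end{enumerate}
\end{algo}

Step~1 maximizes polynomially many explicit concave functions over $rP$. Their Lipschitz constants are polynomial in $n$ and $r$. By (F2), the ellipsoid method \citep{GLS88} does this in time polynomial in $r$ and the input size.

\begin{lemma}\label{lem:total}
Let $A_1=5120A_0$. Algorithm~\ref{alg:joint} asks at most $A_1Kr^*/\alpha$ queries and ends with $G(B)\le A_0K\beta/r^*$. Both statements remain true if agents are removed from $B$ during the run, with $K$ unchanged.
\end{lemma}

\begin{proof}
When phase $r$ ends, all scores are below $3\alpha/512<\alpha/128$. Lemma~\ref{lem:key} and \eqref{eq:Phi} then give $G(B)\le A_0K\beta/r$. Consequently, phase $r$ starts with $G(B)\le2A_0K\beta/r$; for $r=1$ this holds because $G(B)\le K\beta$. By \eqref{eq:Phi}, it starts with $\Phi\le5A_0Kr$. Each query lowers $\Phi\ge0$ by at least $\alpha/512$, so the phase has at most $2560A_0Kr/\alpha$ queries. Now sum over $r$. Removing an agent increases neither $\Phi$ nor $G(B)$.
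\end{proof}

Next we turn this bound on the total into a bound for each agent.

\begin{proposition}\label{prop:each}
For any $\delta\in(0,1)$, we can reach $G(B)\le2\delta K\beta$ with $O(\delta^{-1}\log(2+n/K))$ queries to each agent of $B$, in time polynomial in $1/\delta$ and the input size.
\end{proposition}

\begin{proof}
We work in rounds $t=0,1,\dots$, with $K_t=K/16^t$, $\delta_t=8^t\delta$ and sets $B^{(t)}$ of size at most $K_t$. Start from $B^{(0)}=B$. If $B^{(t)}$ is empty or $\delta_t\ge1$, stop; in this case $G(B^{(t)})\le\delta_tK_t\beta$ trivially.

Otherwise run Algorithm~\ref{alg:joint} on $B^{(t)},K_t,\beta$, where $r^*$ is the least power of two that is at least $A_0/\delta_t$. Let $\alpha_t$ be the value of $\alpha$ for $K_t$. As soon as an agent has answered $16A_1r^*/\alpha_t$ queries in this round, remove it and place it in $B^{(t+1)}$. By Lemma~\ref{lem:total}, $|B^{(t+1)}|\le K_t/16$ and
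\[
G(B^{(t)}\setminus B^{(t+1)})\le\delta_tK_t\beta=2^{-t}\delta K\beta .
\]
Summing over $t$ gives $G(B)\le2\delta K\beta$. In round $t$, an agent answers $O(8^{-t}\delta^{-1}(\log(2+n/K)+t))$ queries, and these bounds sum as claimed.
\end{proof}

Finally, we group the agents by their shares. For $i\ge0$ let $\beta_i=2^iC/(2n)$, and put
\[
B_0=\{a:c_a\le\beta_0\},\qquad B_i=\{a:\beta_{i-1}<c_a\le\beta_i\}\ \ (i\ge1),\qquad K_i=\max\{|B_i|,\,2n4^{-i}\}.
\]
Apply Proposition~\ref{prop:each} to a non-empty $B_i$ with $K_i$, $\beta_i$ and $\delta=\eps/48$. Since $n/K_i\le4^i$, this costs each agent at most $Q_i=A_2(i+1)/\eps$ queries, including the first one, for an absolute constant $A_2\ge1$.

\begin{algo}[\textsc{Stable-Joint-Search}]\label{alg:main}
The input is the rankings and $\eps\in(0,1]$.
\begin{enumerate}
\item Compute $E$ and query every agent about its favorite stable partner.
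\item For each non-empty $B_i$: if $Q_i<\Qsep$, apply Proposition~\ref{prop:each} as above; otherwise bisect every agent of $B_i$.
\item Output a stable matching that maximizes $\LSW$.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:upper}
For every $\eps\in(0,1]$, Algorithm~\ref{alg:main} is deterministic, runs in polynomial time, and has distortion at most $1+\eps$. It asks each agent $a$ at most
\[
\min\left\{n,\ \frac4\eps\log(1+n\eps),\ \frac{4A_2}\eps\log(2+n\theta_a)\right\}
\]
queries. Consequently, $q_{(k)}=O(Q(n,k,\eps))$ for all $k\le n$, and the total number of queries is $O(n\min\{n,1/\eps\})$.
\end{theorem}

\begin{proof}
We have $K_0\beta_0=C$ and $K_i\beta_i\le2\sum_{a\in B_i}c_a+2^{-i}C$ for $i\ge1$. Hence $\sum_iK_i\beta_i\le4C$. The groups searched jointly contribute at most $2\delta\cdot4C=\eps C/6$ to $G(M\cup W)$. By Lemma~\ref{lem:bisect}, the bisected agents contribute at most $\eps C/3$. Lemma~\ref{lem:gap} gives the distortion bound. The joint search is used only when $1/\eps\le Q_i<n$, so the running time is polynomial.

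An agent $a\in B_i$ answers at most $\min\{Q_i,\Qsep\}$ queries. If $i\ge1$, then $2^i<4n\theta_a$. So $i+1\le4\log(2+n\theta_a)$ for every $i$, which gives the bound for $a$.

By concavity, $\sum_a\log(2+n\theta_a)\le2n\log(5/2)$, and the bound on the total follows. Fewer than $k$ agents have $\theta_a>1/k$. For $k\le n$, this gives $q_{(k)}=O(\eps^{-1}\log(1+\min\{n\eps,n/k\}))$. It remains to note that $\min\{n\eps,n/k\}\le2n/(k+1/\eps)$.
\end{proof}

\subsection{Proof of the Progress Lemma}\label{sec:key}

Fix a maximizer $X\in rP$ of $F$. For an edge $e$ of the pair graph and $t\ge0$, define
\[
\psi_e(t)=\begin{cases}t^2/(X_e+t)^{1-\alpha}&\text{if }X_e\le1/2\text{ and }t>0,\\0&\text{otherwise.}\end{cases}
\]
This function is non-decreasing in $t$. It will bound from below the cost of changing $X_e$ by $t$. For a map $f$ from the nodes to a Euclidean space, $|\nabla_ef|$ is the distance between its values at the two ends of $e$. Recall that $\alpha\le1/20$.

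We begin with two estimates. The first says that a large change along few edges is costly.

\begin{lemma}\label{lem:path}
Let $S$ be a set of at most $s$ edges with $X(S)\le1/2$. Suppose that $t_e\ge0$ and $\sum_{e\in S}t_e\ge\Delta$, where $0\le\Delta\le1/2$. Then $\sum_{e\in S}\psi_e(t_e)\ge\Delta^2s^{-\alpha}$.
\end{lemma}

\begin{proof}
By monotonicity we may assume that $\sum t_e=\Delta$, so $\sum(X_e+t_e)\le1$. The Cauchy--Schwarz inequality and the concavity of $x^{1-\alpha}$ give
\[
\Delta^2\le\Big(\sum_{e\in S}\psi_e(t_e)\Big)\Big(\sum_{e\in S}(X_e+t_e)^{1-\alpha}\Big)\le s^\alpha\sum_{e\in S}\psi_e(t_e).\qedhere
\]
\end{proof}

The second estimate uses the fact that two agents share at most one edge. Given a map $H$ from the nodes to a Euclidean space, define the \emph{weight} of an edge as $\lambda_e=X_e+\psi_e(|\nabla_eH|)$. Let $\Ball(y,\rho)$ be the set of nodes $z$ with $\|H(z)-H(y)\|\le\rho$.

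\begin{lemma}\label{lem:ball}
Let $0<\rho\le1/2$. If the walks of at least $s\ge1$ agents meet $\Ball(y,\rho/2)$, then the edges with an endpoint in $\Ball(y,\rho)$ have total weight at least $\rho^2s^{1-\alpha}/64$.
\end{lemma}

\begin{proof}
For $d\ge0$, let $\Ball_d=\Ball(y,\rho(1-2^{-d-1}))$, and let $\nu_d\le2n$ be the number of agents whose walks meet $\Ball_d$. Choose $d$ that maximizes $\nu_d8^{-d}$. Then $\nu_d\ge8^ds$ and $\nu_{d+1}\le8\nu_d$.

Take an agent $a$ whose walk meets $\Ball_d$, and let $S$ be the set of its edges that have an endpoint in $\Ball_{d+1}$. The partners of $a$ on these edges are distinct, and their walks meet $\Ball_{d+1}$. Hence $|S|\le8\nu_d$. We claim that
\[
\lambda(S)\ge\rho^24^{-d-2}(8\nu_d)^{-\alpha}.
\]
This is clear if $X(S)>1/2$. Otherwise $S\ne E(a)$, since $X(E(a))=r\ge1$, so the walk of $a$ has a node outside $\Ball_{d+1}$. Follow the walk, forwards or backwards, from $\Ball_d$ until it first leaves $\Ball_{d+1}$. Only edges of $S$ are used, so $\sum_{e\in S}|\nabla_eH|\ge\rho2^{-d-2}$. The claim follows from Lemma~\ref{lem:path}.

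Sum over the $\nu_d$ agents. Each edge is counted at most twice, so the total weight is at least $\frac1{32}\rho^28^{-\alpha}4^{-d}\nu_d^{1-\alpha}$. Finally, use $\nu_d\ge8^ds$, $8^{1-\alpha}\ge4$ and $8^\alpha\le2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Assume that all scores are smaller than $\alpha/128$, and put $\omega_I=u_IX(I)$. By \eqref{eq:F}, it suffices to prove $\sum_I\omega_I=O(Kr)$.

Cells with $u_I<1$ contribute at most $\sum_IX(I)\le Kr$. Cells with $X(I)<1$ contribute at most $\sum_Iu_I\le Kr$. Let $I_1,\dots,I_N$ be the remaining cells, and write $\omega_i=\omega_{I_i}$. Each has $u_I\ge1$, so $N\le Kr$.

\medskip\noindent\textbf{Step 1: A cheap move for each cell.} We find, for each $i$, a run $R_i$ of consecutive edges of $I_i$ with $X(R_i)\le1/2$, and a function $f_i$ from the nodes to $[0,1/5]$. The function equals $0$ at the first node of $R_i$ and $1/5$ at its last node, and satisfies
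\begin{equation}\label{eq:move}
\sum_{e\in E}\psi_e(|\nabla_ef_i|)\le\Lambda,\qquad\qquad\sum_{e\in R_i}\psi_e(|\nabla_ef_i|)\le1/\omega_i .
\end{equation}

Write $I=I_i$. Let $p\in I$ be a median with respect to $X$, so that $J^-$ and $J^+$ both have mass at least $X(I)/2$. One of them, say $J$, has $\Phi-\Phi_{I,J}<\alpha/128$. Let $Y$ attain $\Phi_{I,J}$, and set
\[
D_e=\phi(X_e)+\phi'(X_e)(Y_e-X_e)-\phi(Y_e).
\]
By concavity, $D_e$ is the integral of $|\phi'(t)-\phi'(X_e)|$ over the interval between $X_e$ and $Y_e$. Since $X$ is a maximizer, $\sum_e\kappa_e\phi'(X_e)(Y_e-X_e)\le0$, and so $F(X)-F(Y)\ge\sum_e\kappa_eD_e$. It follows that
\begin{equation}\label{eq:bregman}
\sum_{e\in E}\kappa_eD_e+\frac{u_I}2Y(J)<\frac\alpha{128}.
\end{equation}
In particular, $Y(J)<1/20$.

Every $e\in J$ has $X_e<1/4$. Otherwise, since $Y_e<1/8$ and $-\phi''\ge\alpha$ on $(0,1)$, we would have $D_e\ge\frac\alpha2(1/8)^2=\alpha/128$. This contradicts \eqref{eq:bregman}, as $\kappa_e\ge u_I\ge1$.

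We can therefore cut $J$ greedily into runs of mass in $[1/4,1/2)$, with a remainder of mass less than $1/4$. As $X(J)\ge1/2$, the number of runs is at least $2(X(J)-1/4)\ge X(J)\ge X(I)/2$. By \eqref{eq:bregman} and $\kappa_e\ge u_I$ on $J$, one run $R_i$ satisfies $\sum_{e\in R_i}D_e\le\alpha/(64\omega_i)$. Since $\kappa_e\ge1/\Lambda$ everywhere, we also have $\sum_{e\in E}D_e\le\alpha\Lambda/128$.

Let $h=\widehat X-\widehat Y$, as in Lemma~\ref{lem:height}, and let $z$ be the first node of $R_i$. Along $R_i$, the function $h$ increases by $X(R_i)-Y(R_i)\ge1/5$. Define $f_i=\min\{1/5,\max\{0,h-h(z)\}\}$. It has the required values at the two ends of $R_i$.

For any edge $e$, the number $\tau=|\nabla_ef_i|$ is at most $\min\{1/5,|X_e-Y_e|\}$. If $X_e\le1/2$ and $\tau>0$, then $-\phi''\ge\alpha(X_e+\tau)^{\alpha-1}$ on $(0,X_e+\tau)$. Integrating from $X_e$ towards $Y_e$ over a length $\tau$ gives $D_e\ge\frac\alpha2\psi_e(\tau)$. This inequality is trivial in the other cases, and \eqref{eq:move} follows.

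\medskip\noindent\textbf{Step 2: The embedding.} Let $H=(f_1,\dots,f_N)$, and define weights and balls with respect to $H$. Since $|\nabla_eH|^2=\sum_i|\nabla_ef_i|^2$, the formula for $\psi_e$ gives $\psi_e(|\nabla_eH|)\le\sum_i\psi_e(|\nabla_ef_i|)$. By \eqref{eq:move}, the total weight satisfies
\begin{equation}\label{eq:T}
T:=\lambda(E)\le nr+N\Lambda\le2Kr\Lambda .
\end{equation}
Note also that each edge lies in at most two of the runs $R_i$.

\medskip\noindent\textbf{Step 3: A level for each cell.} The indices with $\omega_i\le1600$ contribute at most $1600Kr$. For $\ell\ge0$, write
\[
j=j_0+\ell,\qquad\Delta_\ell=\frac{2^{-\ell/10}}{400},\qquad\Gamma_\ell=4^{(j+1)\alpha}\le5\cdot2^{\ell/10}.
\]
To each $i$ with $\omega_i>1600$ we assign a \emph{level} $\ell$ and two nodes $y_i,y_i'$ of $R_i$ such that:
\begin{itemize}
\item[(a)] $y_i$ and $y_i'$ are at most $4^{j+1}$ edges apart along $R_i$;
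\item[(b)] each of them starts a run of $2^j$ edges of $R_i$ whose weight is at most $2^{-j}\lambda(R_i)$;
\item[(c)] $f_i(y_i')-f_i(y_i)\ge\Delta_\ell$.
\end{itemize}

We have $4^{j_0\alpha}=4$. So, by Lemma~\ref{lem:path} and \eqref{eq:move}, over at most $4^{j_0}$ consecutive edges of $R_i$ the function $f_i$ changes by at most $2/\sqrt{\omega_i}<1/20$. In particular, $j_1:=\lfloor\log_4|R_i|\rfloor\ge j_0$.

For $j_0\le j\le j_1$, cut the first $4^j$ edges of $R_i$ into $2^j$ runs of $2^j$ edges, and let $x_j$ be the first node of a run of least weight. Define $x_j'$ in the same way from the last $4^j$ edges. Along the sequence
\[
x_{j_0},\ x_{j_0+1},\ \dots,\ x_{j_1},\ x'_{j_1},\ \dots,\ x'_{j_0+1},\ x'_{j_0}
\]
the net increase of $f_i$ is more than $1/5-2/20=1/10$. Give the steps $(x_j,x_{j+1})$ and $(x'_{j+1},x'_j)$ the level $j-j_0$, and give the middle step the level $j_1-j_0$. Every step satisfies (a) and (b) for its level, after shortening a run if necessary. There are at most two steps of each level, and $2\sum_{\ell\ge0}\Delta_\ell<1/10$. Hence some step also satisfies (c).

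By (a), (c), Lemma~\ref{lem:path} and \eqref{eq:move}, an index of level $\ell$ has
\begin{equation}\label{eq:omega}
\omega_i\le\Gamma_\ell/\Delta_\ell^2=O(2^{0.3\ell}).
\end{equation}

\medskip\noindent\textbf{Step 4: High levels are rare.} Fix $\ell$, and let $N_\ell$ be the number of indices of level $\ell$. Put
\[
\Delta=\Delta_\ell,\qquad\Gamma=\Gamma_\ell,\qquad\rho=\Delta/8,\qquad\eta=\rho^22^{j(1-\alpha)}.
\]
At most $8T/\eta$ indices have $\lambda(R_i)\ge\eta/4$. Let $\mathcal I$ be the set of the other indices of level $\ell$, and suppose that it is non-empty.

Let $i\in\mathcal I$ and $y\in\{y_i,y_i'\}$. The run in (b) has weight less than $(\rho/2)^22^{-j\alpha}$. By Lemma~\ref{lem:path}, the sum of $|\nabla_eH|$ over this run is less than $\rho/2$, so the run lies inside $\Ball(y,\rho/2)$. Its $2^j$ edges belong to the walks of $2^j$ different partners. By Lemma~\ref{lem:ball}, the edges with an endpoint in $\Ball(y,\rho)$ have weight at least $\eta/64$.

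Among all these nodes $y$, choose a maximal set $Z$ whose images under $H$ are pairwise more than $2\rho$ apart. The balls of radius $\rho$ around the nodes of $Z$ are disjoint, and an edge touches at most two of them. Thus $|Z|\le128T/\eta$. By maximality, each of the nodes $y$ has a representative $\pi(y)\in Z$ with $\|H(y)-H(\pi(y))\|\le2\rho$.

Define two matrices with rows and columns indexed by $\mathcal I$:
\[
U_{ii'}=f_i(y'_{i'})-f_i(y_{i'}),\qquad V_{ii'}=f_i(\pi(y'_{i'}))-f_i(\pi(y_{i'})).
\]
They have the following properties.
\begin{itemize}
\item The rank of $V$ is at most $|Z|$, since its columns lie in the span of the vectors $(f_i(z))_{i\in\mathcal I}$ with $z\in Z$.
\item Each column of $U-V$ has Euclidean norm at most $4\rho=\Delta/2$. By (c), $\operatorname{tr}V\ge|\mathcal I|\Delta/2$.
\item By (a) and Lemma~\ref{lem:path}, $U_{ii'}^2\le\Gamma\sum_{e\in R_{i'}}\psi_e(|\nabla_ef_i|)$. By \eqref{eq:move}, each row of $U$ has squared norm at most $2\Gamma\Lambda$. So the Frobenius norm of $V$ satisfies $\|V\|_F^2\le(\sqrt{2\Gamma\Lambda}+1)^2|\mathcal I|\le6\Gamma\Lambda|\mathcal I|$.
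\end{itemize}
The absolute value of the trace of a matrix is at most the sum of its singular values. Therefore $(\operatorname{tr}V)^2\le\operatorname{rank}(V)\|V\|_F^2$, which yields $|\mathcal I|\le24|Z|\Gamma\Lambda/\Delta^2$.

Combining these bounds with \eqref{eq:T}, and using $2^{j(1-\alpha)}\ge2^{j_0-1}2^{0.95\ell}\ge\Lambda^22^{0.95\ell}$, we get
\[
N_\ell=O\left(\frac{T\,\Gamma\Lambda}{\eta\Delta^2}\right)=O\left(\frac{Kr\Lambda^2\,\Gamma}{\Delta^4\,2^{j(1-\alpha)}}\right)=O\big(Kr\,2^{(0.1+0.4-0.95)\ell}\big)=O\big(Kr\,2^{-0.45\ell}\big).
\]
This also holds when $\mathcal I$ is empty. Together with \eqref{eq:omega}, it gives
\[
\sum_{i=1}^N\omega_i\le1600Kr+O(Kr)\sum_{\ell\ge0}2^{-0.15\ell}=O(Kr).\qedhere
\]
\end{proof}

\section{Conclusion and Future Work}

For deterministic algorithms with distortion $1+\eps\le3/2$, we determined up to constant factors the number of queries to the $k$-th most queried agent, for every $k\le n$, and the total number of queries. One polynomial-time algorithm attains all these bounds. For fixed $\eps$, a constant number of queries per agent on average is enough. We leave two questions open.

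\paragraph{Constants.} The constant $A_2$ that our proof gives is very large, and we made no attempt to optimize it. For the most queried agent we keep the constant of \citet{FK26}, and the optimal leading constant there remains unknown.

\paragraph{Randomization.} Theorem~\ref{thm:lower} covers only deterministic algorithms. Our adversaries spread the hidden gain over many agents, and sampling could detect it. We do not know whether a randomized algorithm can achieve distortion $1+\eps$ with a total number of queries of smaller order than $n\min\{n,1/\eps\}$.

\end{document}
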